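\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\len}{\ell}
\newcommand{\E}{\mathbb E}
\newcommand{\diam}{\mathsf{diam}}

\begin{document}

\title{Randomly removing $g$ handles by deleting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borradaile, Lee and Sidiropoulos (2010) embedded graphs of genus $g$ into random planar graphs with distortion $O(g^2)$, and Sidiropoulos (2010) reduced the distortion to the optimal $O(\log g)$. Neither construction produces subgraphs of the input, and the first paper asks whether subgraphs can be used. We show that they can, with no asymptotic loss: every graph of orientable or non-orientable genus $g$ has a random planar \emph{spanning subgraph} that stretches each distance by $O(\log g)$ in expectation. The proof combines a peeling lemma that only deletes edges with a second result: a graph whose vertices are covered by $k$ shortest paths has a random spanning tree of expected stretch $O(\log k)$, however many vertices it has.
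\end{abstract}

\section{Introduction}

Many optimization problems are easier on planar graphs than on general ones. A graph that can be drawn on a surface of small genus is close to planar in a topological sense, and one would like a single reduction that carries planar algorithms over to all such graphs.

For problems about distances, the probabilistic embeddings of Bartal \cite{Bar96} give a way to do this. Indyk and Sidiropoulos \cite{IS07} embedded graphs of genus $g$ into random planar graphs with distortion $2^{O(g)}$. Borradaile, Lee and Sidiropoulos \cite{BLS} obtained $O(g^2)$ and proved a lower bound of $\Omega(\log g)$. Sidiropoulos \cite{Sid10} matched the lower bound, and Makarychev and Sidiropoulos \cite{MS12} showed that his bound can be achieved in polynomial time without a drawing of the graph.

The order of the distortion is therefore settled. What remains is the planar graph itself. It consists of many copies of pieces of the input, attached to a tree whose edges need not belong to the input. A planar network built in this way is not a subnetwork of the one we started with. The last open problem of \cite{BLS} asks whether graphs of bounded genus embed with bounded distortion into their own planar \emph{subgraphs}. To our knowledge, no bound depending only on $g$ was known. Low-stretch spanning trees give bounds in terms of the number $n$ of vertices: $O(\log n\log\log n)$ by Abraham and Neiman \cite{AN19}, and $O(\log n)$ by a recent preprint of Hajiaghayi \cite{Haj26}.

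We answer the question with the optimal bound. Every graph of genus $g$ embeds into a random planar spanning subgraph with distortion $O(\log g)$, and the subgraph can be sampled in polynomial time (Theorem~\ref{thm:main}). This strengthens the main theorems of \cite{BLS} and \cite{Sid10}.

\medskip
\noindent{\bf Removing the handles without adding anything.}
We keep the outline of \cite{BLS,Sid10}: find a planarizing set $A$, peel the rest of the graph off $A$, and replace $A$ by a random tree. As in \cite{Sid10}, the set $A$ is a union of $O(g)$ shortest paths. The other two steps have to be replaced.

The Peeling Lemma of Lee and Sidiropoulos \cite{LS09} makes one copy of $G\setminus A$ for each vertex of $A$. In Section~\ref{sec:peeling} we instead divide $G$ into disjoint connected pieces, in which every vertex keeps a short route to $A$. Connected random retractions go back to Englert et al.\ \cite{EGK14}. Chang et al.\ \cite{CCELV26} recently clustered the distance layers around a face with a similar worst-case guarantee, using shortcut partitions, to construct non-spanning embeddings. We give a direct argument from an excluded $K_{3,3}$ minor.

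The main work is the tree. Sidiropoulos embedded $k$ shortest paths with a common endpoint into a random non-spanning tree with distortion $O(\log k)$. We prove the same bound for \emph{spanning} trees and for arbitrary shortest paths (Theorem~\ref{thm:tree}). When each path is a single vertex, this is the $O(\log n)$ stretch bound of \cite{Haj26}.

Our proof uses no statement from \cite{Haj26}, but it owes its framework to that paper. We take from it the recursion that cuts petals \cite{AN19} away from a protected path, the rule for selecting sources by local mass and height, the rate that increases along the recursion, and the grouping of steps by a running minimum so that mass ratios telescope in the manner of \cite{FRT04}. That analysis spends an entropy budget of order $\log n$, which is not bounded in terms of $k$. Three additions remove the dependence on $n$.
\begin{itemize}
\item We measure mass by a local, scale-dependent count of paths. To make this possible, the cutting rate grows with the distance from the protected path. The resulting analysis applies to each edge separately.
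\item We insert segments of randomly chosen paths into the protected structure. This plays the role of the random trunks of \cite{Sid10}, and it bounds the number of scales at which an edge pays anything.
\item The recursion breaks the $k$ paths into fragments. We show that the expected cost of this damage is a small fraction of the total cost, so it can be absorbed.
\end{itemize}

Section~\ref{sec:planarization} derives the planarization from the tree theorem, which is proved in Section~\ref{sec:trees}. Section~\ref{sec:lower} records that both bounds are tight.

\subsection{Preliminaries}

A \emph{metric graph} is a finite graph $G$, possibly with parallel edges, with positive edge lengths $\len$. Subgraphs inherit their lengths. We write $d_G$ for the shortest-path metric, and call a shortest path a \emph{geodesic}; a single vertex is a geodesic. For a vertex set $Y$, we write $d_Y$ for the distance in the subgraph induced by $Y$, and $B_Y(v,\rho)$ for the closed ball in that distance. All implied constants are absolute. Running times count operations on real numbers, and ``polynomial'' means polynomial in the size of the graph and the logarithm of the ratio between its extreme edge lengths.

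\paragraph{Graphs on surfaces}
We follow \cite{MT01}. A sphere with $g$ handles has \emph{Euler genus} $2g$, and a sphere with $g$ cross caps has Euler genus $g$. A drawing is \emph{cellular} if all its faces are open discs. Any drawing of a connected graph yields a cellular drawing on a surface of no larger Euler genus. For a nonempty vertex set $A$, the graph $G/A$ is obtained by identifying all vertices of $A$.

\paragraph{Metric embeddings}
A random spanning subgraph $G'$ of a connected metric graph $G$ has \emph{distortion} at most $D$ if
\[
\E\,[d_{G'}(u,v)]\le D\cdot d_G(u,v)\qquad\text{for all }u,v\in V(G).
\]
Since $d_{G'}\ge d_G$, the identity map is then a stochastic $D$-embedding in the sense of \cite{BLS}. By summing along geodesics, it suffices to prove $\E[d_{G'}(u,v)]\le D\cdot\len(uv)$ for every edge $uv$.

\section{Random planarization}
\label{sec:planarization}

\subsection{A peeling lemma for subgraphs}
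\label{sec:peeling}

We start with a single scale. The next proof chops the graph as in \cite{KPR93}, but along the cones of \cite{EEST08}, and then applies random shifts as in \cite{MPX13}.

\begin{lemma}\label{lem:cluster}
Let $F$ be a metric graph and $R\subseteq V(F)$. Suppose that every vertex is within distance $\Delta$ of $R$, and that $F$ stays planar when a new vertex $\infty$ is joined to all of $R$. Then $V(F)$ has a random partition into clusters such that
\begin{enumerate}
\item[(i)] each cluster $C$ has a center $c\in C\cap R$ with $d_C(c,v)\le7\Delta$ for all $v\in C$;
\item[(ii)] the ends of each edge $e$ lie in different clusters with probability $O(\len(e)/\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F$ is connected. Let $h(v)=d_F(v,R)$, and fix a shortest-path forest with root set $R$.

\emph{Slabs.} Let $Y_1=V(F)$, and let $R_1$ consist of one vertex of $R$. While $Y_j\ne\emptyset$, choose $r_j$ uniformly from $[\Delta,2\Delta]$ and put
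\[
Z_j=\{v\in Y_j: d_{Y_j}(v,R_j)-h(v)\le r_j\},\qquad Y_{j+1}=Y_j\setminus Z_j.
\]
Let $R_{j+1}$ be the set of roots of those vertices of $Y_{j+1}$ that have a neighbor in $Z_j$.

The quantity $d_{Y_j}(v,R_j)-h(v)$ does not increase from a parent to its child. So, inductively, each $Y_j$ is closed under taking parents, and $R_j\subseteq Y_j$. The quantity vanishes at descendants of $R_j$, so $Z_j$ contains every vertex of $Y_j$ adjacent to $Z_{j-1}$. By connectivity, $R_{j+1}\neq\emptyset$ whenever $Y_{j+1}\neq\emptyset$. The quantity also does not decrease along a geodesic of $F[Y_j]$ from $R_j$ to $v$. Hence $d_{Z_j}(v,R_j)\le3\Delta$ for all $v\in Z_j$.

For $j\ge2$, each $c\in R_j$ has a \emph{leg}: a forest path in $Z_j$, of length at most $\Delta$, from $c$ to a neighbor of $Z_{j-1}$. It follows by induction that $Z_1\cup\dots\cup Z_j$ is connected.

Let $v\in Y_{j+1}$. On a geodesic of $F[Y_j]$ from $R_j$ to $v$, let $y$ be the vertex that follows the last vertex of $Z_j$. The root of $y$ is in $R_{j+1}$, and $d_{Y_j}(y,R_j)>h(y)+\Delta$. Therefore
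\[
d_{Y_{j+1}}(v,R_{j+1})<d_{Y_j}(v,R_j)-\Delta .
\]
A vertex can join $Z_j$ only if $d_{Y_j}(v,R_j)\le3\Delta$, which thus happens for at most three values of $j$. Each step separates the ends of $e$ with conditional probability at most $2\len(e)/\Delta$. So they lie in different slabs with probability at most $12\len(e)/\Delta$.

\emph{Clusters.} Fix a slab $Z=Z_j$. Let $N$ be a maximal subset of $R_j$ whose points are pairwise more than $3\Delta$ apart in $d_Z$. Every vertex of $Z$ is within $6\Delta$ of $N$.

We claim that each $v\in Z$ has at most $26$ points of $N$ within $d_Z$-distance $7\Delta$. This is clear for $j=1$, so let $j\geq2$. The legs of the points of $N$ are pairwise more than $\Delta$ apart in $d_Z$. For each $c\in N$ within $7\Delta$ of $v$, take a geodesic $Q_c$ of $F[Z]$ from $v$ to $c$. It meets at most six of these legs besides that of $c$. Say that $c$ and $c'$ conflict if the geodesic of one meets the leg of the other. Any $m$ points span at most $6m$ conflicts, so the conflict graph is $13$-colorable. Among $27$ points we could therefore find three with no conflict.

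The vertex $v$ lies on none of their three legs. Follow each of their three geodesics from $v$, and stop just before it reaches its own leg. The union of these paths is connected, disjoint from the three legs, and adjacent to each. The same is true of $Z_1\cup\dots\cup Z_{j-1}$ and of $\{\infty\}$. This gives a $K_{3,3}$ minor in a planar graph, and the claim follows.

Now choose independent uniform $\delta_c\in[0,\Delta]$ for $c\in N$, and assign each $v\in Z$ to the point $c$ that minimizes $d_Z(c,v)+\delta_c$. Then $d_Z(c,v)\le7\Delta$, and a whole geodesic from $c$ to $v$ is assigned to $c$. This gives (i). If the ends of $e=uv$ are assigned to $c\ne c'$, then
\[
|d_Z(c,u)+\delta_c-d_Z(c',u)-\delta_{c'}|\le2\len(e).
\]
This has probability at most $4\len(e)/\Delta$ for each of at most $26^2$ possible pairs, which gives (ii).
\end{proof}

\begin{lemma}[Peeling by deletion]\label{lem:peel}
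Let $G$ be a connected metric graph, let $A\subseteq V(G)$ be such that $G/A$ is planar, and put $h(v)=d_G(v,A)$. There is a random spanning subgraph $J$ of $G$ with the following properties.
\begin{enumerate}
\item[(i)] $J$ is planar, and the component of each vertex $v$ contains exactly one vertex $f(v)$ of $A$.
\item[(ii)] $d_J(v,f(v))\le18\,h(v)$ for all $v$.
\item[(iii)] $\Pr[uv\notin E(J)]\cdot(h(u)+h(v))=O(\len(uv))$ for every edge $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a shortest-path forest with root set $A$. Choose $\theta$ uniformly from $[0,1)$. For $i\in\mathbb Z$ put $r_i=2^{i+\theta}$ and $V_i=\{v:r_i\le h(v)<2r_i\}$. Let $R_i$ be the set of vertices of $V_i$ whose parent is outside $V_i$.

Every vertex of $V_i$ is within $r_i$ of $R_i$ in $G[V_i]$. The set $\{v:h(v)<r_i\}$ is connected in $G/A$, and contracting it gives a vertex adjacent to all of $R_i$. So Lemma~\ref{lem:cluster} applies to $G[V_i]$ with $\Delta=r_i$. Let $J$ contain, for each resulting cluster $C$, all edges of $G[C]$ and the edge from the center of $C$ to its parent.

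Each cluster is planar, being a subgraph of $G\setminus A$. It is attached by one bridge to a cluster of a lower layer or to a vertex of $A$. This gives (i). The bridge of a cluster in $V_i$ has length less than $2r_i$. So for $v\in V_i$ we have $d_J(v,f(v))\le\sum_{j\le i}9r_j\le18h(v)$, which is (ii).

For (iii), let $h(u)\le h(v)$. If $h(u)\le\len(uv)$, then $h(u)+h(v)\le3\len(uv)$. Otherwise $h(v)\le2h(u)$. The two ends lie in different layers with probability at most $\log_2(h(v)/h(u))\le2\len(uv)/h(u)$. Given $\theta$, if they lie in the same layer, then they lie in different clusters with probability $O(\len(uv)/h(u))$.
\end{proof}

\subsection{Geodesic planarizing sets}

The next lemma is the standard tree--cotree construction \cite{Epp03,EW05}. We include the argument because we need $G/A$ to be planar, and not only $G\setminus A$.

\begin{lemma}\label{lem:cut}
If a connected metric graph $G$ is drawn on a surface of Euler genus $g'$, then there is a set $A\subseteq V(G)$, the union of at most $2g'+1$ geodesics, such that $G/A$ is planar.
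\end{lemma}

\begin{proof}
We may assume that the drawing is cellular. Take a rooted shortest-path tree $B$, and a spanning tree of the dual graph that crosses no edge of $B$. By Euler's formula, the set $L$ of edges used by neither tree has size $g'$. Gluing the faces along the dual tree shows that the complement of $B\cup L$ in the surface is an open disc.

This remains true when we repeatedly remove non-root vertices of degree one from $B\cup L$. What is left is the graph $K$ formed by the root, the edges of $L$, and the paths of $B$ from the root to their ends. Collapsing $K$ to a point turns the surface into a sphere. So we can take $A=V(K)$.
\end{proof}

The following theorem lets us replace such a set by a tree. It is proved in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:tree}
Let $H$ be a connected metric graph whose vertex set is covered by $k$ geodesics. Then $H$ has a random spanning tree with distortion $O(\log(k+1))$. Given the geodesics, the tree can be sampled in polynomial time.
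\end{theorem}

\subsection{Applying the peeling lemma}

\begin{theorem}\label{thm:main}
Every connected metric graph $G$ of orientable or non-orientable genus $g\ge1$ has a random planar spanning subgraph with distortion $O(\log(g+1))$. The subgraph can be sampled in polynomial time.
\end{theorem}

\begin{proof}
Take $A$ from Lemma~\ref{lem:cut}, and then $J$, $f$ and $h$ from Lemma~\ref{lem:peel}. Define a metric graph $H$ on $A$ as follows. For each edge $uv$ of $G$ with $f(u)\ne f(v)$, join $f(u)$ to $f(v)$ by an edge of length
\[
d_J(f(u),u)+\len(uv)+d_J(v,f(v)).
\]
The graph $H$ is connected, it satisfies $d_H\ge d_G$ on $A$, and it contains $G[A]$ with its original lengths. Hence the $O(g)$ geodesics that cover $A$ are geodesics of $H$. Theorem~\ref{thm:tree} gives a random spanning tree $T$ of $H$ with distortion $D=O(\log(g+1))$.

Let $G'$ consist of $J$ and the edges of $G$ that correspond to the edges of $T$. These edges are bridges of $G'$ joining planar components of $J$, so $G'$ is planar. Also $d_{G'}\le d_T$ on $A$.

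Consider an edge $uv$ of $G$. If it is in $J$, then $d_{G'}(u,v)\le\len(uv)$. If it is not, then
\begin{align*}
\E\,[d_{G'}(u,v)\mid J]&\le18(h(u)+h(v))+D\cdot d_H(f(u),f(v))\\
&\le18(D+1)(h(u)+h(v))+D\cdot\len(uv).
\end{align*}
By Lemma~\ref{lem:peel}(iii), we get $\E[d_{G'}(u,v)]=O(D)\cdot\len(uv)$.

Given a drawing, all steps take polynomial time. Kawarabayashi and Sidiropoulos \cite{KS15} give a polynomial-time algorithm that draws any graph of Euler genus $g'$ on a surface whose Euler genus is bounded by a fixed polynomial in $g'$. Using that drawing changes the distortion by a constant factor.
\end{proof}

\section{Spanning trees along shortest paths}
\label{sec:trees}

We now prove Theorem~\ref{thm:tree}. Call the $k$ geodesics \emph{strands}. They may intersect. Orient each strand, and define the \emph{position} of a vertex on it as its distance from the first vertex. The $d_H$-distance between two vertices of a strand is the difference of their positions.

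\subsection{Spines and petals}

This subsection is deterministic. It adapts the geometry of \cite{AN19,Haj26} so that the protected structure can include a segment of a strand.

\begin{definition}[Instance]
An \emph{instance} consists of a set $X\subseteq V(H)$ with $H[X]$ connected, a tree $P\subseteq H[X]$ called the \emph{spine}, and a root $x\in P$, such that $d_P\le3d_X$ on $P$. The \emph{depth} and \emph{potential} of $v\in X$ are
\[
t(v)=d_X(v,P),\qquad \varphi(v)=\min_{q\in P}\Big(\tfrac1{12}d_P(x,q)+d_X(q,v)\Big).
\]
\end{definition}

Both functions are $1$-Lipschitz for $d_X$, and $t\le\varphi$. For $q\in P$ we have $\varphi(q)=d_P(x,q)/12$, so on $P$ the potential is $\frac14$-Lipschitz for $d_X$. We write $\diam(P)$ for the diameter of $P$ in $d_P$.

For each $v\notin P$ fix a \emph{parent} $v^-$, a neighbor in $X$ with $\varphi(v^-)=\varphi(v)-\len(vv^-)$. Following parents from $v$ until we reach $P$ gives a geodesic of $H[X]$, the \emph{descent} of $v$. A \emph{residual} is a set $Y$ with $P\subseteq Y\subseteq X$ that is closed under taking parents. We will shrink the residual, but $t$ and $\varphi$ are never recomputed within an instance.

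\begin{lemma}\label{lem:local}
If $q\in P$ and $v\in X$ satisfy $d_X(q,v)\le2(\varphi(v)-\varphi(q))$, then $\varphi(v)-\varphi(q)\le\frac52t(v)$. In particular, the descent of $v$ has length between $t(v)$ and $\frac52t(v)$.
\end{lemma}

\begin{proof}
Let $q'$ be a vertex of $P$ nearest to $v$. Then
\[
\varphi(v)-\varphi(q)\le t(v)+\tfrac14d_X(q,q')\le\tfrac54t(v)+\tfrac14d_X(q,v)\le\tfrac54t(v)+\tfrac12(\varphi(v)-\varphi(q)).\qedhere
\]
\end{proof}

\begin{definition}[Petal]
Let $Y$ be a residual, and let $S$ be a subpath of a strand contained in $Y\setminus P$. Let $p$ minimize $\varphi$ on $S$, and let $r>0$ satisfy $4\len(S)\le r\le t(p)/6$. For $v\in Y$ put
\[
\gamma(v)=\min_q\big(\varphi(p)+\varphi(q)+2d_Y(q,v)-2\varphi(v)\big),
\]
where $q$ ranges over the descent of $p$. The \emph{petal} with \emph{segment} $S$, \emph{source} $p$ and \emph{radius} $r$ is $W=\{v\in Y:\gamma(v)\le r\}$.
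\end{definition}

The function $\gamma$ is $4$-Lipschitz for $d_Y$, and $\gamma(q)=\varphi(p)-\varphi(q)$ on the descent of $p$. So $W$ contains $B_Y(p,r/4)$, and hence $S$. It meets the descent in a path $Q$ from $p$ to some vertex $b$, and $b\notin P$ since $r<t(p)$. We call $bb^-$ the \emph{portal} of $W$.

\begin{lemma}\label{lem:petal}
The set $Y\setminus W$ is a residual, and $W$ is an instance with spine $P'=Q\cup S$ and root $b$. If $\varphi'$ is its potential, then every $v\in W$ satisfies
\begin{gather}
t(p)\le3t(v),\qquad d_Y(p,v)\le3t(v),\qquad \diam(P')\le t(v),\label{eq:near}\\
\varphi'(v)\le\varphi(v)-\varphi(p)+r\le\min\{\varphi(v),\,3t(v)\},\label{eq:drop}\\
\varphi'(v)+\tfrac1{12}\len(bb^-)\le\varphi(v)-\varphi(b^-),\qquad d_X(b^-,v)\le2(\varphi(v)-\varphi(b^-)).\label{eq:portal}
\end{gather}
\end{lemma}

\begin{proof}
Put $y=\varphi(p)-r$. Let $v\in W$, and let $q$ attain the minimum in $\gamma(v)$. As $z$ moves along a geodesic of $H[Y]$ from $q$ to $v$, the quantity $d_Y(q,z)-\varphi(z)$ does not decrease. So this geodesic lies in $W$. In particular $q\in Q$, we have $\varphi(q)\ge y$, and $H[W]$ is connected. The inequality $\gamma(v)\le r$ reads
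\begin{equation}\label{eq:witness}
\tfrac12(\varphi(q)-y)+d_Y(q,v)\le\varphi(v)-y .
\end{equation}
If $q_0$ is on the descent of $p$ and not on $Q$, then $\varphi(q_0)<y$, and so
\begin{equation}\label{eq:witness2}
\tfrac12(\varphi(q)-\varphi(q_0))+d_Y(q,v)\le\varphi(v)-\varphi(q_0).
\end{equation}
Hence $d_X(q_0,v)\le2(\varphi(v)-\varphi(q_0))$. Taking $q_0$ to be the end of the descent and applying Lemma~\ref{lem:local}, we get
\[
\tfrac56t(p)\le y-\varphi(q_0)\le\varphi(v)-\varphi(q_0)\le\tfrac52t(v).
\]
Thus $t(p)\le3t(v)$, and in particular $W$ avoids $P$. We also get $r\le t(v)/2$ and $\varphi(v)-y\le\frac52t(v)$. It follows that $d_Y(p,v)\le r+\varphi(v)-y\le3t(v)$ and $\diam(P')\le\frac54r\le t(v)$. This proves \eqref{eq:near}. Since $\gamma(z)\le\gamma(z^-)$ for $z\in Y\setminus P$, the set $Y\setminus W$ is a residual.

Both $Q$ and $S$ are geodesics of $H[W]$. They share only $p$, because $p$ minimizes $\varphi$ on $S$. For $q'\in Q$ and $z\in S$ we have
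\[
d_Q(q',p)=\varphi(p)-\varphi(q')\le\varphi(z)-\varphi(q')\le d_W(q',z).
\]
Therefore $d_S(p,z)\le2d_W(q',z)$ and $d_{P'}(q',z)\le3d_W(q',z)$. So $W$ is an instance.

Finally, $\varphi'(v)\le\frac1{12}(\varphi(q)-\varphi(b))+d_Y(q,v)$. With \eqref{eq:witness} and $y\geq0$ this gives \eqref{eq:drop}. With \eqref{eq:witness2} for $q_0=b^-$ it gives \eqref{eq:portal}.
\end{proof}

Start with the instance $V(H)$ whose spine is a single vertex. Repeatedly cut a petal from the residual of some instance, and make the petal a new instance whose residual is initially all of it. Stop when every residual equals its spine. Let $T$ be the union of all spines and portals.

\begin{lemma}\label{lem:tree}
However the petals are chosen, $T$ is a spanning tree of $H$. If $uv$ is an edge with both ends in an instance $X$, and $t$ is the depth in $X$, then
\[
d_T(u,v)\le108\,t(u)+57\,\len(uv).
\]
\end{lemma}

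\begin{proof}
We show by induction on $|X|$ that the spines and portals created within $X$ form a spanning tree of $H[X]$, and that each $v\in X$ has a vertex $\hat v\in P$ with
\begin{equation}\label{eq:hat}
d_T(v,\hat v)\le12(\varphi(v)-\varphi(\hat v)),\qquad d_X(v,\hat v)\le2(\varphi(v)-\varphi(\hat v)).
\end{equation}
Note that \eqref{eq:hat} implies $d_T(x,v)\le12\varphi(v)$.

For $v\in P$ take $\hat v=v$. Now add back the petals of $X$ in reverse order. The portal of a petal $W$ attaches the tree of $W$ to a vertex $b^-$ that has already been handled. For $v\in W$, the induction hypothesis and \eqref{eq:portal} give
\[
d_T(v,b^-)\le12\varphi'(v)+\len(bb^-)\le12(\varphi(v)-\varphi(b^-)).
\]
With the second half of \eqref{eq:portal}, this shows that the spine vertex chosen for $b^-$ also serves for $v$.

By Lemma~\ref{lem:local}, we have $d_T(v,\hat v)\le36t(v)$ and $d_X(v,\hat v)\le6t(v)$. Since $d_P\le3d_X$ on $P$, it follows that $d_T(u,v)\le54(t(u)+t(v))+3\len(uv)$. Now use $t(v)\le t(u)+\len(uv)$.
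\end{proof}

At any moment the current residuals partition $V(H)$, and this partition is refined over time. We call its classes \emph{parts}. A set is \emph{intact} while it lies in one part, and is \emph{split} when it ceases to be intact. A vertex is \emph{captured} when a petal containing it is cut.

The depth and potential of a vertex refer to its current instance. They change only when the vertex is captured. By \eqref{eq:drop} and $t\le\varphi$,
\begin{equation}\label{eq:running}
\text{the depth of a vertex never exceeds three times any of its earlier depths.}
\end{equation}

\subsection{Choosing the petals}

We need a way of counting strands that is additive over vertex sets. For a vertex $v$ of a strand $\Gamma$, let $\mathsf{gap}_\Gamma(v)$ be the length of the next edge of $\Gamma$, or $\infty$ if $v$ is the last vertex. For $\rho>0$ and $Z\subseteq V(H)$ put
\[
w_\rho(Z)=\sum_{\Gamma}\ \sum_{v\in\Gamma\cap Z}\min\{1,\mathsf{gap}_\Gamma(v)/\rho\}.
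\]
This weight has three properties.
\begin{enumerate}
\item[(W1)] If $\rho\le\rho'$, then $w_{\rho'}(Z)\ge(\rho/\rho')\,w_\rho(Z)$.
\item[(W2)] Each strand contributes at most $3$ to the $w_\rho$-weight of a subset of $B_H(v,\rho)$. Indeed, the gaps of its vertices in the set, except the last one, sum to at most $2\rho$.
\item[(W3)] If $\rho\le\rho'$, each strand that meets $B_H(v,\rho)$ contributes at least $\rho/\rho'$ to $w_{\rho'}(B_H(v,2\rho))$. Indeed, starting from a vertex in the smaller ball, the vertices of the strand in the next $\rho$ units of position have total gap at least $\rho$.
\end{enumerate}
For $v\in Y$ define
\[
M_Y(v,R)=\sup_{0<\rho\le R}w_\rho(B_Y(v,\rho)).
\]
This is nondecreasing in both $Y$ and $R$. It is at least $1$, as one sees by taking $\rho$ small, and at most $3k$ by (W2).

Let $L$ be the total length of $H$. The algorithm runs in phases $i=0,1,\dots$, and phase $i$ has scale $\Delta=\Delta_i=2^{-i}L$. A phase consists of a strand round followed by a mass round. Each round processes every instance that exists at its start. A petal cut during a round is first processed in the next round. All random choices are fresh.

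\paragraph{Strand round}
Choose $j\in\mathbb Z$ with probability proportional to $8^{-|j|}$, and put $\tau=2^j\Delta$. Choose a strand $\Gamma$ uniformly among those that contain a vertex of the residual with depth at most $4\tau$. Choose $\omega$ uniformly from $[0,20\tau)$. The \emph{windows} are the intervals of positions
\[
[\omega+20m\tau,\ \omega+20m\tau+\tau/100],\qquad m\in\mathbb Z.
\]
Go through the windows that contain a vertex of $\Gamma$, and let $z$ be the first such vertex in the current window. Do nothing unless $z$ is in the current residual and $\tau\le t(z)\le4\tau$. In that case, let $S$ be the longest subpath of $\Gamma$ that starts at $z$ and stays in both the window and the residual. Cut the petal with segment $S$ and a radius chosen uniformly from $[\tau/16,\tau/8]$. This is allowed because $\len(S)\le\tau/100$ and $t\ge0.99\tau$ on $S$.

\paragraph{Mass round}
Let $Y_0$ be the residual at the start of the round, and put
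\[
M(v)=M_{Y_0}\big(v,\ 8t(v)+\diam(P)\big).
\]
In the current residual $Y$, the \emph{core} of $v\notin P$ is $B_Y(v,t(v)/96)$. Let $w(v)$ be the $w_{t(v)}$-weight of the core. Call $v\in Y$ \emph{eligible} if
\[
t(v)\ge\Delta\qquad\text{and}\qquad w(v)\ge M(v)\,e^{-t(v)^2/\Delta^2}.
\]
While there is an eligible vertex, take one, $p$, that maximizes $\varphi(p)-t(p)/12$. Cut the petal with segment $\{p\}$ and a radius $r\in[t(p)/24,\,t(p)/12]$ drawn with density proportional to $e^{-\lambda_pr}$, where
\[
\lambda_p=48\,t(p)/\Delta^2 .
\]

\medskip
A petal of the mass round contains the core of its source. Moreover, if $v$ is eligible at the moment when a petal of the mass round captures it, then the choice of $p$ and \eqref{eq:drop} give
\begin{equation}\label{eq:contract}
\varphi'(v)\le\varphi(v)-\varphi(p)+t(p)/12\le t(v)/12 .
\end{equation}

Let $\len_0$ be the smallest edge length. A vertex off its spine has $t(v)\ge\len_0$ and $w(v)\ge\len_0/L$. So once $\Delta\le\len_0/\sqrt{\ln(3kL/\len_0)}$, every such vertex is always eligible. By \eqref{eq:contract}, each further phase divides its potential by at least $12$. The algorithm therefore ends after $O(\log(2kL/\len_0))$ phases. Each petal puts a new vertex on a spine. To compute $M_Y(v,R)$ it suffices to examine the distances from $v$ and the limit $\rho\to0$. So the running time is polynomial.

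\subsection{The probability of a split}

Put $\kappa(a)=\min\{a^2,a^3\}$.

\begin{lemma}\label{lem:split}
Condition on the history up to the start of a round with scale $\Delta$. Let $Z$ be an intact set such that $H[Z]$ has diameter at most $2\rho$ and $t\le\theta$ on $Z$, where $0<\rho\le\theta$. Then the round splits $Z$ with probability $O\big(\frac\rho\theta\,\kappa(\theta/\Delta)\big)$.
\end{lemma}

\begin{proof}
Only the first petal that meets $Z$ can split it in this round. Call a source a \emph{threat} if it is chosen before any petal has met $Z$, and its petal would meet $Z$ at the largest permitted radius. By \eqref{eq:near}, a threat $p$ has $t(p)\le3\theta$ and is within $3\theta$ of $Z$. So any two threats are within $8\theta$ of each other in the residual $Y_0$ from the start of the round. A threat splits $Z$ only if its radius lies in $[\min_Z\gamma,\max_Z\gamma)$, an interval of length at most $8\rho$.

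\emph{Strand round.} There are no threats unless $\tau\le4\theta$. The threats lie in different windows of one geodesic, so there are $O(\theta/\tau)$ of them. Each splits $Z$ with probability $O(\rho/\tau)$. The total probability is
\[
O\Big(\frac{\rho\theta}{\Delta^2}\Big)\sum_{j:\,2^j\le4\theta/\Delta}8^{-|j|}4^{-j}
=O\Big(\frac{\rho\theta}{\Delta^2}\min\{1,\theta/\Delta\}\Big),
\]
as required.

\emph{Mass round.} There are no threats unless $\theta\ge\Delta/3$, so it suffices to prove the bound $O(\rho\theta/\Delta^2)$. The density of the radius at a point $r$ of its range equals $\lambda_p(\Pr[\text{radius}\ge r]+\xi_p)$, where
\[
\xi_p=\frac{e^{-2t(p)^2/\Delta^2}}{1-e^{-2t(p)^2/\Delta^2}}\le2e^{-t(p)^2/\Delta^2}\,\frac{w(p)}{M(p)}.
\]
The inequality holds because $p$ is eligible; $w(p)$ is evaluated when $p$ is chosen. Given the history, a threat $p$ thus splits $Z$ with probability at most
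\[
8\rho\lambda_p\big(\Pr[\text{its petal meets }Z]+\xi_p\big).
\]
We have $\lambda_p\le144\theta/\Delta^2$, and the petal of at most one threat meets $Z$. So the first terms contribute $O(\rho\theta/\Delta^2)$ in total. It remains to show that $\sum_p\lambda_p\xi_p=O(\theta/\Delta^2)$ in every execution, where the sum is over threats.

For an integer $j\ge0$, put $\tau=2^j\Delta$, and let $\Pi_j$ be the set of threats with depth in $[\tau,2\tau)$. Their cores lie in different petals and so are disjoint. Fix $p\in\Pi_j$. All these cores are within $9\theta$ of $p$ in $Y_0$. Going through the descents and the spine, they are also within $8t(p)+\diam(P)$ of $p$, by Lemma~\ref{lem:local}.

Let $R$ be the smaller of these two bounds. It is at least the depth of every member of $\Pi_j$. By (W1),
\[
M(p)\ge w_R(B_{Y_0}(p,R))\ge\frac{\tau}{9\theta}\sum_{p'\in\Pi_j}w(p').
\]
Hence $\sum_{p\in\Pi_j}w(p)/M(p)\le9\theta/\tau$, and
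\[
\sum_p\lambda_p\xi_p\le\sum_{j\ge0}\frac{96\cdot2^j\Delta}{\Delta^2}\cdot2e^{-4^j}\cdot\frac{9\theta}{2^j\Delta}=O(\theta/\Delta^2).\qedhere
\]
\end{proof}

The factor $\theta/\tau$ in this proof arises because one strand can carry many shallow threats. It is absorbed because the rate $\lambda_p$ is proportional to the depth of $p$.

\subsection{Summing over the phases}

Fix a vertex $u$. Let $s_i$ be the smallest depth that $u$ has had up to the start of phase $i$, and put
\[
a_i=s_i/\Delta_i,\qquad \Xi=\sum_i\kappa(a_i).
\]
The number of phases is bounded, so $\E[\Xi]<\infty$. By \eqref{eq:running}, we have $t(u)\le3s_i$ throughout phase $i$.

Suppose that $Z\ni u$ is intact at the start of phase $i$, and that all its vertices are within $\rho\le s_i$ of $u$ in $H[Z]$. Applying Lemma~\ref{lem:split} to both rounds with $\theta=4s_i$ gives
\begin{equation}\label{eq:phase}
\Pr[\text{phase $i$ splits }Z\mid\text{earlier phases}]=O\big(\tfrac{\rho}{s_i}\,\kappa(a_i)\big).
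\end{equation}
Our goal is to show that $\E[\Xi]=O(\log(k+1))$.

Group the phases with $s_i>0$ according to the power of two $\sigma$ for which $\sigma\le s_i<2\sigma$. The nonempty groups are intervals of phases, which we call \emph{bands}. Number them $\beta=1,2,\dots$ in order of time. Let $\sigma_1>\sigma_2>\cdots$ be their values of $\sigma$, and put $\sigma_0=2\sigma_1$. In every round of band $\beta$, the instance of $u$ satisfies
\begin{equation}\label{eq:band}
t(u)\le6\sigma_\beta,\qquad\diam(P)\le6\sigma_{\beta-1}.
\end{equation}
To see the second bound, let $i$ be the current phase, and suppose that the instance was created in phase $j$. Then $\diam(P)\le3s_j$ by \eqref{eq:near}. Either $j=i$ or $s_{j+1}=s_i$, so phase $j$ is in band $\beta$ or $\beta-1$. The initial instance has $\diam(P)=0$.

Since $\Delta_i$ halves in each phase, any set of phases $I$ within one band, with last element $i^*$, satisfies
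\begin{equation}\label{eq:geometric}
\sum_{i\in I}\kappa(a_i)\le\sum_{i\in I}4\cdot4^{i-i^*}a_{i^*}^2\le6a_{i^*}^2 .
\end{equation}

Write $B(\rho)=B_H(u,\rho)$, and let $n(\rho)\in[1,k]$ be the number of strands that meet $B(\rho)$. The \emph{damage} $\mu_\beta$ of band $\beta$ is the least integer $m\ge10$ such that $B(2^{-m}\sigma_\beta)$ is intact at the end of the band. For an integer $m\ge10$ put
\[
\mathcal D_m=\sum_\beta\max\{\mu_\beta-m,\,0\}.
\]

\begin{lemma}\label{lem:damage}
There is an absolute constant $C_0$ such that $\E[\mathcal D_m]\le C_0\,m2^{-m}\,\E[\Xi]$ for all $m\ge10$.
\end{lemma}

\begin{proof}
The quantity $\mathcal D_m$ counts the pairs $(\beta,m')$ with $m'\ge m$ such that $B(2^{-m'}\sigma_\beta)$ is not intact at the end of band $\beta$. Charge such a pair to $(i,l)$, where $i$ is the phase that split the ball, $\sigma\ge\sigma_\beta$ is the value of the band of $i$, and the ball has radius $2^{-l}\sigma$.

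Then $m\le m'\le l$, and $m'$ determines $\beta$ once $(i,l)$ is given. So $(i,l)$ is charged at most $l$ times. By \eqref{eq:phase}, it is charged at all with conditional probability $O(2^{-l}\kappa(a_i))$. Now sum over $i$ and over $l\ge m$.
\end{proof}

Call phase $i$ \emph{contracting} if $s_{i+1}\le s_i/4$. We treat large and small values of $a_i$ separately. A large value that does not lead to contraction is paid for by a drop in mass.

\begin{lemma}\label{lem:large}
Let $m\ge10$ and $\Lambda=\sqrt{32(m+4)}$. Let $\Xi_{\rm large}$ be the sum of $\kappa(a_i)$ over the non-contracting phases with $a_i>\Lambda$. In every execution,
\[
\Xi_{\rm large}\le192\big(17\ln(3k)+\mathcal D_m\big).
\]
\end{lemma}

\begin{proof}
Let $U_\beta$ and $U'_\beta$ be the parts containing $u$ at the start and at the end of band $\beta$. Put
\[
M_\beta^+=M_{U_\beta}(u,64\sigma_{\beta-1}),\qquad M_\beta^-=M_{U'_\beta}(u,2^{-10}\sigma_\beta).
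\]
By monotonicity, $1\le M_\beta^-\le M_\beta^+\le3k$, and $M^+_{\beta+17}\le M^-_\beta$ whenever band $\beta+17$ exists. So
\begin{equation}\label{eq:telescope}
\sum_\beta\ln(M_\beta^+/M_\beta^-)\le17\ln(3k).
\end{equation}

Consider a non-contracting phase $i$ in band $\beta$ with $a_i>\Lambda$, and let $t$ be the depth of $u$ at the start of its mass round. Then $t>s_i/4>\Delta_i$. Let $Y$ be the part containing $u$ just before $u$ is captured in this round, or at the end of the round if it is not captured.

The vertex $u$ is not eligible in $Y$. In the first case this follows from \eqref{eq:contract} and $t\le3s_i$. In the second case it follows from the stopping rule. Also $M(u)\le M_\beta^+$ by \eqref{eq:band}. Hence, with $w(u)$ evaluated in $Y$,
\begin{equation}\label{eq:ineligible}
a_i^2/16\le t^2/\Delta_i^2\le\ln\big(M_\beta^+/w(u)\big).
\end{equation}

We now compare $w(u)$ with $M_\beta^-$. Put $\rho_0=2^{-\mu_\beta}\sigma_\beta$. The core of $u$ has radius $t/96\ge2^{-10}\sigma_\beta$, and it contains the intact ball $B(\rho_0)$. If $\rho_0/2\le\rho\le2^{-10}\sigma_\beta$, then (W1) gives
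\[
w_\rho(B_Y(u,\rho))\le(2t/\rho_0)\,w(u).
\]
If $\rho<\rho_0/2$, then (W2) and (W3) give
\[
w_\rho(B_Y(u,\rho))\le3n(\rho_0/2)\le(6t/\rho_0)\,w(u).
\]
Since $U'_\beta\subseteq Y$ and $t\le6\sigma_\beta$, we get $M_\beta^-\le36\cdot2^{\mu_\beta}w(u)$. So \eqref{eq:ineligible} yields
\[
a_i^2/16\le\ln(M_\beta^+/M_\beta^-)+\mu_\beta+4 .
\]
As $a_i^2/32\ge m+4$, it follows that
\[
a_i^2\le32\big(\ln(M_\beta^+/M_\beta^-)+\max\{\mu_\beta-m,0\}\big).
\]
Apply this to the last such phase of each band, and use \eqref{eq:geometric} and \eqref{eq:telescope}.
\end{proof}

Small values of $a_i$ could cost a constant in every band, and the number of available scales is not bounded in terms of $k$. This is where the strand rounds are needed.

\begin{lemma}\label{lem:small}
Let $\Lambda\ge1$ and $m\ge10$, and let $\Xi_{\rm small}$ be the sum of $\kappa(a_i)$ over the phases with $a_i\le\Lambda$. There is a number $C(\Lambda,m)$, depending only on $\Lambda$ and $m$, such that
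\[
\E[\Xi_{\rm small}]\le C(\Lambda,m)\log(k+1)+6\Lambda^2\,\E[\mathcal D_m].
\]
\end{lemma}

\begin{proof}
Put $\rho_\beta=2^{-m-1}\sigma_\beta$ and $N_\beta=n(64\sigma_{\beta-1})$. Call a phase $i$ in band $\beta$ \emph{promising} if $a_i\le\Lambda$, the ball $B(2\rho_\beta)$ is intact at its start, and $n(\rho_\beta)\ge N_\beta/2$. This property is determined by the earlier phases.

At most $\mathcal D_m$ bands have $\mu_\beta>m$. Since $N_{\beta+m+8}\le n(\rho_\beta)\le N_\beta$, we have
\[
\sum_\beta\log_2\big(N_\beta/n(\rho_\beta)\big)\le(m+8)\log_2k.
\]
So at most $(m+8)\log_2k$ bands have $n(\rho_\beta)<N_\beta/2$. In all other bands, every phase with $a_i\le\Lambda$ is promising. By \eqref{eq:geometric}, the non-promising phases contribute at most $6\Lambda^2(\mathcal D_m+(m+8)\log_2k)$ to $\Xi_{\rm small}$.

Let $\rho^*_\beta$ be the least $\rho\ge0$ with $n(\rho)\ge N_\beta/2$. In a promising phase we have $\rho_\beta^*\le\rho_\beta$. Call such a phase \emph{successful} if $s_{i+1}\le\rho_\beta^*$. We prove two claims.

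\emph{There are at most $9(1+\log_2k)$ successful phases.} A successful phase ends its band $\beta$. If band $\beta+9$ exists, then $64\sigma_{\beta+8}<\sigma_{\beta+1}\le\rho_\beta^*$, and so $N_{\beta+9}<N_\beta/2$. The sequence $N_\beta$ is nonincreasing and lies in $[1,k]$. Consider each residue class of $\beta$ modulo $9$ separately to get the claim.

\emph{Given the earlier phases, a promising phase is successful with probability at least $c\,\kappa(a_i)$, where $c>0$ depends only on $\Lambda$ and $m$.} At the start of the phase we have $s_i\le t(u)\le3s_i$. We ask for three events in the strand round of the instance of $u$.

First, $\tau$ should take the unique value with $\frac32\tau\le t(u)<3\tau$. Then $\tau/\Delta_i\in(a_i/3,2a_i]$, so this has probability $\Omega(\min\{a_i^3,a_i^{-3}\})=\Omega(\Lambda^{-5}\kappa(a_i))$. For this value we have $\sigma_\beta/3<\tau\le4\sigma_\beta$ and $\rho_\beta\le\tau/200$. All vertices of $B(2\rho_\beta)$ lie in the residual and have depth in $[\tau,4\tau]$.

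Second, $\Gamma$ should contain a vertex $z^*\in B(\rho_\beta^*)$. At least $N_\beta/2$ strands do, and all of them are available for the choice of $\Gamma$. Every available strand comes within $t(u)+\diam(P)+4\tau\le64\sigma_{\beta-1}$ of $u$, so at most $N_\beta$ strands are available. This event has conditional probability at least $1/2$.

Third, some window should start at most $\rho_\beta$ before the position of $z^*$. This has conditional probability $\rho_\beta/(20\tau)\ge2^{-m}/160$.

Suppose that all three events occur. Vertices of $\Gamma$ in other windows are more than $19\tau$ from $u$. By \eqref{eq:near}, a petal that meets $B(2\rho_\beta)$ has its source within $13\tau$ of $u$. So this ball is still in the residual when the window of $z^*$ is processed. The subpath of $\Gamma$ from the first vertex of the window to $z^*$ lies in the ball. Hence a petal is cut, and its segment contains $z^*$.

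Every vertex on a geodesic of $H$ from $z^*$ to $u$ is within $\tau/100+\rho_\beta\le\tau/64$ of the source in the residual. Since the radius is at least $\tau/16$, this geodesic lies in the petal. The new spine contains $z^*$, so the new depth of $u$ is at most $\rho_\beta^*$. This proves the second claim.

By the two claims, the expected contribution of the promising phases is at most $9(1+\log_2k)/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We have $a_0\le1$. Always $a_{i+1}\le2a_i$, so $\kappa(a_{i+1})\le8\kappa(a_i)$. If phase $i$ is contracting, then $a_{i+1}\le a_i/2$, so $\kappa(a_{i+1})\le\kappa(a_i)/4$. Summing over $i$ gives, for any common threshold $\Lambda$,
\[
\Xi\le1+\tfrac14\Xi+8(\Xi_{\rm large}+\Xi_{\rm small}),\qquad\text{and so}\qquad \Xi\le2+11(\Xi_{\rm large}+\Xi_{\rm small}).
\]
Choose an integer $m_0\ge10$ with $11\cdot192\,C_0m_02^{-m_0}\le\frac14$. Put $\Lambda=\sqrt{32(m_0+4)}$. Then choose an integer $m_1\ge10$ with $66\Lambda^2C_0m_12^{-m_1}\le\frac14$. These are absolute constants, and the algorithm does not depend on them.

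Apply Lemma~\ref{lem:large} with $m_0$ and Lemma~\ref{lem:small} with $m_1$, and bound both damage terms by Lemma~\ref{lem:damage}. We obtain
\[
\E[\Xi]\le O(\log(k+1))+\tfrac12\E[\Xi].
\]
Since $\E[\Xi]$ is finite, it is $O(\log(k+1))$.

Now let $uv$ be an edge of length $\len$. If $\{u,v\}$ is never split, then both ends finish on one spine and $d_T(u,v)\le3\len$. If it is split in phase $i$, then $d_T(u,v)\le324s_i+57\len$ by Lemma~\ref{lem:tree}. This is $O(\len)$ when $s_i<\len$. When $s_i\ge\len$, we apply \eqref{eq:phase} with $Z=\{u,v\}$ and $\rho=\len$. Altogether,
\[
\E[d_T(u,v)]\le O(\len)+O(\len)\cdot\E[\Xi]=O(\log(k+1))\cdot\len.\qedhere
\]
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Known examples show that both theorems are tight. For every $g$, Borradaile, Lee and Sidiropoulos \cite{BLS} give a metric graph of orientable genus $O(g)$ for which every stochastic embedding into planar graphs has distortion $\Omega(\log g)$. This applies in particular to subgraphs, so Theorem~\ref{thm:main} is optimal up to a constant factor.

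Every random spanning tree of the unweighted $k\times k$ grid has distortion $\Omega(\log k)$ \cite{AKPW95}. The rows of the grid are $k$ geodesics that cover it, so Theorem~\ref{thm:tree} is optimal as well. The grid also has a Hamiltonian path, so the geodesics in that theorem cannot be replaced by arbitrary paths.

\section{Open problems}

Our algorithm recomputes many balls after each petal is cut. Can a planar spanning subgraph with distortion $O(\log g)$ be sampled in nearly linear time from a given drawing?

It would also be interesting to allow a bounded number of apices and vortices, as in the structure theorem for graphs that exclude a minor. Our argument does not cover these cases, because it needs the planarizing paths to be geodesics of the whole graph.

\end{document}
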